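\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\HH}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Parity duality via one tensor equation]
{Parity duality of super $r$-matrices via one tensor equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the parity duality theorem of Bai, Guo
and Zhang for homogeneous $\OO$-operators and super $r$-matrices. First,
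the $\OO$-operator identity is obtained by contracting a three-term tensor
equation with an invariant pairing, which may be even or odd. Next, the
super classical Yang-Baxter equation in a semi-direct product is
identified with the cyclic sum of that equation. The theorem follows by
choosing three pairings. The proof uses no bases and treats both parities
at once.
\end{abstract}

\subjclass[2020]{17B38, 17B10, 16T25, 17B60}

\keywords{Lie superalgebra; super classical Yang-Baxter equation;
super $r$-matrix; $\OO$-operator; parity duality; invariant pairing}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the theorem of Bai, Guo and Zhang~\cite{BGZ} that
matches even and odd solutions of the super classical Yang-Baxter equation
(super CYBE) through $\OO$-operators. We reprove it, together with the
three theorems on which it rests, from one tensor equation.

\subsection{The super CYBE and its operator forms}

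Let $\G$ be a Lie superalgebra. A \textbf{super $r$-matrix} is an element
$r\in\G\otimes\G$ such that
\[
[[r,r]]:=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,
\]
the brackets being supercommutators in $U(\G)^{\otimes3}$. Those of degree
$\alpha\in\Z_2$ form the set $\Sol_\alpha(\G)$. Write
$\sigma(x\otimes y)=(-1)^{|x||y|}y\otimes x$. A homogeneous $r$ is
\textbf{pan-supersymmetric} if $\sigma(r)=-(-1)^{|r|}r$.

Given a representation $(V,\rho)$ of $\G$, an \textbf{$\OO$-operator} is a
homogeneous linear map $T:V\to\G$ such that
\begin{equation}\label{eq:O}
[Tv,Tw]=(-1)^{|T||Tv|}T(\rho(Tv)w)-(-1)^{|v||Tw|}T(\rho(Tw)v),
\quad\forall v,w\in V.
\end{equation}
Those of degree $\alpha$ form the set $\OO_\alpha(\G;V,\rho)$.

Two constructions link these notions. A homogeneous $r\in\G\otimes\G$
gives the map $T_r:\G^*\to\G$ with
\begin{equation}\label{eq:Tr}
\langle a,T_r(b)\rangle=(-1)^{|r||b|}\langle a\otimes b,r\rangle,
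\quad\forall a,b\in\G^*.
\end{equation}
In the other direction, a homogeneous linear map $T:V\to\G$ has the form
$Tv=\sum_i\langle\xi_i,v\rangle x_i$ for a unique
$t=\sum_i x_i\otimes\xi_i\in\G\otimes V^*$, which we call the
\textbf{tensor of $T$}. It gives the pan-supersymmetric element
\begin{equation}\label{eq:rT}
r_T:=t-(-1)^{|T|}\sigma(t)\in(\G\ltimes V^*)^{\otimes2}
\end{equation}
of degree $|T|$.

For Lie algebras, the operator approach goes back to
Semenov-Tian-Shansky~\cite{STS}. Kupershmidt~\cite{Ku} showed that a
skew-symmetric $r$ solves the CYBE exactly when $T_r$ is an
$\OO$-operator, and Bai~\cite{Bai} showed that $r_T$ solves it exactly
when $T$ is one. Both results were extended to even elements in the super
setting in~\cite{WHB}, and to homogeneous elements in~\cite{BGZ}. Our
definitions and signs are those of~\cite{BGZ}.

\subsection{Parity duality and its earlier proof}

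Let $sV$ be $V$ with its two parities exchanged, and let $s:V\to sV$ be
the tautological odd bijection. The \textbf{parity reverse} of $(V,\rho)$
is $(sV,\rho^s)$, where $\rho^s(x)=(-1)^{|x|}s\rho(x)s^{-1}$. It is a
representation because $x\mapsto(-1)^{|x|}x$ is an automorphism of $\G$.
For $T:V\to\G$ put $T^s:=Ts^{-1}:sV\to\G$. The main theorem of~\cite{BGZ}
reads as follows.

\begin{theorem}[{\cite[Theorem~3.4]{BGZ}}]\label{thm:main}
For every representation $(V,\rho)$ of a Lie superalgebra $\G$ and every
homogeneous linear map $T:V\to\G$, the six conditions below are
equivalent. Here $\HH=\G\ltimes V^*$ and $\HH'=\G\ltimes(sV)^*$.
\begin{enumerate}
\item\label{it:1} $T\in\OO_{|T|}(\G;V,\rho)$;
\item\label{it:2} $T^s\in\OO_{|T|+\bar1}(\G;sV,\rho^s)$;
\item\label{it:3} $r_T\in\Sol_{|T|}(\HH)$;
\item\label{it:4} $r_{T^s}\in\Sol_{|T|+\bar1}(\HH')$;
\item\label{it:5} $T_{r_T}\in\OO_{|T|}(\HH;\HH^*,\ad^*)$;
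\item\label{it:6}
$T_{r_{T^s}}\in\OO_{|T|+\bar1}(\HH';(\HH')^*,\ad^*)$.
\end{enumerate}
\end{theorem}

The proof in~\cite{BGZ} combines three independent computations. Theorem~2.9
there compares $r$ with $T_r$ by evaluating five signed pairings, after
two preparatory lemmas. Theorem~2.15 compares $T$ with $r_T$ by expanding
$[[r_T,r_T]]$ into nine signed sums over a basis and its dual, which are
then reindexed and regrouped as in~\cite{Bai}. Theorem~3.2 compares $T$
with $T^s$ by a further sign verification.

We know of no other proof of Theorem~\ref{thm:main}. The equivalence of
\eqref{it:1} and \eqref{it:2} has analogues for Poisson and BiHom-Jordan
superalgebras~\cite{Poi,Nc}. There is also a conceptual passage from
$r$-matrices to $\OO$-operators in the setting of $L_\infty$-algebras, due
to Lazarev, Sheng and Tang~\cite{LST}, which relies on higher derived
brackets.

\subsection{One tensor equation for parity duality}

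For a $\G$-module $M$ and a homogeneous $t\in\G\otimes M$, consider
\begin{equation}\label{eq:E}
E(t):=[t_{12},t_{13}]+[t_{12},t_{23}]-(-1)^{|t|}[t_{13},t_{32}]
\in\G\otimes M\otimes M.
\end{equation}
An invariant pairing of $M$ with a module $V$ turns $t$ into a map
$V\to\G$. We show that it turns the equation $E(t)=0$ into
Eq.~\eqref{eq:O}, \emph{whether the pairing is even or odd}. This takes
two contractions and a flip, and it replaces all three computations above.
\begin{itemize}
\item For pan-supersymmetric $r$, the tensor $E(r)$ equals $[[r,r]]$ term
by term.
\item If $t$ is the tensor of $T$, then $[[r_T,r_T]]$ is the sum of the
three cyclic permutations of $E(t)$, and these cannot cancel.
\item The maps $T$ and $T^s$ come from the same $t$, by an even and an odd
pairing. So they obey the same tensor equation.
\end{itemize}

Several ingredients have earlier sources. The cyclic symmetry of $[[r,r]]$
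for skew-symmetric $r$ is standard for Lie algebras; see
\cite[Chapter~2]{CP}. Viewing Kupershmidt's theorem as the case $V=\G^*$
of a statement about all modules is an idea of Bai~\cite{Bai}. Three copies
of the $\OO$-operator identity are visible at the end of the basis
computations in~\cite{Bai,BGZ}. What we add is the use of Eq.~\eqref{eq:E},
with pairings of either degree, to make those computations unnecessary.

\subsection{Layout of the paper}

In Section~\ref{sec:tensor}, we obtain the tensor form of the
$\OO$-operator identity (Lemma~\ref{lem:key}) and deduce the two
correspondences with super $r$-matrices (Theorems~\ref{thm:A}
and~\ref{thm:B}). In Section~\ref{sec:parity}, an odd pairing yields the
duality of $\OO$-operators (Theorem~\ref{thm:C}) and completes the proof
of Theorem~\ref{thm:main}. We then recover three applications
from~\cite{BGZ} (Corollary~\ref{cor:app}). No result of the papers cited
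above is used in the proofs.

\smallskip

\noindent\textbf{Conventions:} Lie superalgebras and their modules are
finite-dimensional over a field $\F$ of characteristic zero, which need
not be algebraically closed. Elements are taken homogeneous whenever their
degrees in $\Z_2=\{\bar0,\bar1\}$ occur. We write
$\langle\xi,v\rangle=\xi(v)$ and
$\langle a\otimes b,x\otimes y\rangle
=(-1)^{|b||x|}\langle a,x\rangle\langle b,y\rangle$.
The dual representation is given by
$\langle\rho^*(x)\xi,v\rangle=-(-1)^{|x||\xi|}\langle\xi,\rho(x)v\rangle$.
The semi-direct product $\G\ltimes M$ is $\G\oplus M$, with $\G$ as a
subalgebra, $[M,M]=0$, and $[x,m]=-(-1)^{|x||m|}[m,x]$ equal to the action
of $x\in\G$ on $m\in M$.

\section{Super $r$-matrices and the tensor form of $\OO$-operators}
\label{sec:tensor}

In this section, we translate the $\OO$-operator identity into the
equation $E(t)=0$. We then compare this equation with the super CYBE,
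first in $\G$ and then in a semi-direct product.

\subsection{The tensor form of $\OO$-operators}

We begin with the usual leg notation. Let $\HH$ be any Lie superalgebra.
For $x\in\HH$, let $x^{(k)}$ be its copy in the $k$-th factor of the
superalgebra $U(\HH)^{\otimes3}$, so that copies in different factors
supercommute. For a homogeneous $u=\sum_i x_i\otimes y_i\in\HH\otimes\HH$
and $k\ne l$, set $u_{kl}:=\sum_i x_i^{(k)}y_i^{(l)}$. Then
$\sigma(u)_{kl}=u_{lk}$. A permutation $\pi\in S_3$ acts on
$U(\HH)^{\otimes3}$ by the superalgebra automorphism
$x^{(k)}\mapsto x^{(\pi(k))}$, which sends $u_{kl}$ to
$u_{\pi(k)\pi(l)}$. We have
\begin{equation}\label{eq:legs}
\begin{split}
[u_{12},u_{13}]&=\sum_{i,j}(-1)^{|y_i||x_j|}[x_i,x_j]\otimes y_i\otimes y_j,\\
[u_{12},u_{23}]&=\sum_{i,j}x_i\otimes[y_i,x_j]\otimes y_j,\\
[u_{13},u_{32}]&=(\id\otimes\sigma)[u_{12},u_{23}].
\end{split}
\end{equation}
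The first two lines are the usual explicit forms of the first two terms of
the super CYBE. The third expresses the action of the transposition
$(2\,3)$.

For $t\in\G\otimes M$, we define $E(t)$ by Eq.~\eqref{eq:E}, computed with
$\HH=\G\ltimes M$. It lies in $\G\otimes M\otimes M$ by
Eq.~\eqref{eq:legs}.

\begin{defn}
Let $M$ and $(V,\rho)$ be $\G$-modules and let $p\in\Z_2$. An
\textbf{invariant pairing of degree $p$} is a non-degenerate bilinear form
$B:M\times V\to\F$ such that $B(m,v)=0$ unless $|m|=|v|+p$, and
\[
B([m,x],v)=(-1)^{p|x|}B(m,\rho(x)v),\quad\forall m\in M,\ x\in\G,\ v\in V.
\]
\end{defn}

\begin{exam}\label{ex:can}
In $\G\ltimes V^*$ we have $[\xi,x]=-(-1)^{|x||\xi|}\rho^*(x)\xi$, so
$\langle[\xi,x],v\rangle=\langle\xi,\rho(x)v\rangle$. Thus evaluation
$V^*\times V\to\F$ is an even invariant pairing.
\end{exam}

\begin{lemma}\label{lem:key}
Let $B:M\times V\to\F$ be an invariant pairing of degree $p$, and let
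$t=\sum_i x_i\otimes m_i\in\G\otimes M$ be homogeneous. Then the map
\[
T:V\to\G,\qquad Tv:=\sum_iB(m_i,v)\,x_i,
\]
of degree $|t|+p$ is an $\OO$-operator if and only if $E(t)=0$.
\end{lemma}

\begin{proof}
For homogeneous $v,w\in V$, define $C_{v,w}:\G\otimes M\otimes M\to\G$ by
\[
C_{v,w}(x\otimes m\otimes n):=B(m,v)B(n,w)\,x.
\]
This vanishes unless $m$ has degree $\alpha:=|v|+p$ and $n$ has degree
$\beta:=|w|+p$. Note that $|Tv|=|t|+\alpha$ and $|Tw|=|t|+\beta$. By
Eq.~\eqref{eq:legs} and the invariance of $B$,
\begin{align*}
C_{v,w}[t_{12},t_{13}]&=(-1)^{\alpha|Tw|}[Tv,Tw],\\
C_{v,w}[t_{12},t_{23}]&=\sum_iB([m_i,Tw],v)\,x_i
 =(-1)^{p|Tw|}T(\rho(Tw)v),\\
C_{v,w}[t_{13},t_{32}]&=(-1)^{\alpha\beta}C_{w,v}[t_{12},t_{23}]
 =(-1)^{\alpha\beta+p|Tv|}T(\rho(Tv)w).
\end{align*}
In $\Z_2$ we have $\alpha+p=|v|$, $\ \alpha|Tw|+|t|+\alpha\beta=|t||Tv|$
and $|t|+p=|T|$. Hence
\[
(-1)^{\alpha|Tw|}C_{v,w}E(t)
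=[Tv,Tw]+(-1)^{|v||Tw|}T(\rho(Tw)v)-(-1)^{|T||Tv|}T(\rho(Tv)w).
\]
So Eq.~\eqref{eq:O} says that $C_{v,w}E(t)=0$ for all $v,w$. As $B$ is
non-degenerate, this means that $E(t)=0$.
\end{proof}

\subsection{$\OO$-operators from super $r$-matrices}

Taking $M$ to be the adjoint module gives the first correspondence.

\begin{theorem}[{\cite[Theorem~2.9]{BGZ}}]\label{thm:A}
A pan-supersymmetric $r\in\G\otimes\G$ lies in $\Sol_{|r|}(\G)$ if and
only if $T_r$ lies in $\OO_{|r|}(\G;\G^*,\ad^*)$.
\end{theorem}

\begin{proof}
For the adjoint module $M=\G$, the bracket $M\times\G\to M$ is that of
$\G$. By Eq.~\eqref{eq:legs}, we may therefore compute $E(r)$ in
$U(\G)^{\otimes3}$. Since $-(-1)^{|r|}r_{32}=r_{23}$, we get
$E(r)=[[r,r]]$.

The form $B(y,a):=(-1)^{|y||a|}\langle a,y\rangle$ on $\G\times\G^*$ is an
even invariant pairing, because
\[
B(y,\ad^*(x)a)=-(-1)^{|x||y|+(|x|+|y|)|a|}\langle a,[x,y]\rangle
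=B([y,x],a).
\]
For $r=\sum_i x_i\otimes y_i$ we have $|r|+|x_i|=|y_i|$, so
Eq.~\eqref{eq:Tr} reads $T_r(b)=\sum_iB(y_i,b)\,x_i$. Now apply
Lemma~\ref{lem:key}.
\end{proof}

\subsection{Super $r$-matrices in semi-direct products}

The second correspondence only requires relabeling legs. Let $\tau$ be the
cycle $1\mapsto2\mapsto3\mapsto1$.

\begin{lemma}\label{lem:cyc}
Let $t\in\G\otimes M$ be homogeneous and let $r=t-(-1)^{|t|}\sigma(t)$.
Then, in $(\G\ltimes M)^{\otimes3}$,
\[
[[r,r]]=(1+\tau+\tau^2)E(t).
\]
\end{lemma}

\begin{proof}
Put $\epsilon=-(-1)^{|t|}$ and $N=1+\tau+\tau^2$. Then
$r_{lk}=\epsilon r_{kl}$, and $[X,Y]=\epsilon[Y,X]$ whenever $X$ and $Y$
have degree $|t|$. Therefore
\[
N[r_{12},r_{13}]=[r_{12},r_{13}]+[r_{23},r_{21}]+[r_{31},r_{32}]=[[r,r]].
\]
Next, $r_{kl}=t_{kl}+\epsilon t_{lk}$, and $[t_{21},t_{31}]=0$ because
$[M,M]=0$. Thus
\begin{align*}
[r_{12},r_{13}]&=[t_{12},t_{13}]+[t_{31},t_{12}]+\epsilon[t_{21},t_{13}]\\
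&=[t_{12},t_{13}]+\tau^2[t_{12},t_{23}]+\epsilon\tau[t_{13},t_{32}].
\end{align*}
Apply $N$ and use $N\tau=N$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.15]{BGZ}}]\label{thm:B}
A homogeneous linear map $T:V\to\G$ lies in $\OO_{|T|}(\G;V,\rho)$ if and
only if $r_T$ lies in $\Sol_{|T|}(\G\ltimes V^*)$.
\end{theorem}

\begin{proof}
Let $t$ be the tensor of $T$. The elements $E(t)$, $\tau E(t)$ and
$\tau^2E(t)$ belong to the distinct direct summands
\[
\G\otimes V^*\otimes V^*,\qquad V^*\otimes\G\otimes V^*,\qquad
V^*\otimes V^*\otimes\G
\]
of $(\G\oplus V^*)^{\otimes3}$. By Lemma~\ref{lem:cyc}, $[[r_T,r_T]]=0$ if
and only if $E(t)=0$. Now apply Lemma~\ref{lem:key} to the pairing of
Example~\ref{ex:can}.
\end{proof}

\section{Odd pairings and parity dualities}
\label{sec:parity}

The equation $E(t)=0$ makes no reference to the pairing in
Lemma~\ref{lem:key}. In this section, we keep $t$ fixed and change the
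degree of the pairing. This gives the parity dualities and their
applications.

\subsection{Parity dualities of $\OO$-operators and super $r$-matrices}

\begin{theorem}[{\cite[Theorem~3.2]{BGZ}}]\label{thm:C}
For each $\alpha\in\Z_2$, the assignment $T\mapsto T^s$ is a bijection
from $\OO_\alpha(\G;V,\rho)$ onto $\OO_{\alpha+\bar1}(\G;sV,\rho^s)$.
\end{theorem}

\begin{proof}
The assignment is a bijection from the linear maps $V\to\G$ of degree
$\alpha$ onto the linear maps $sV\to\G$ of degree $\alpha+\bar1$. The form
$B(\xi,sv):=\langle\xi,v\rangle$ on $V^*\times sV$ is an odd invariant
pairing, since
\[
B([\xi,x],sv)=\langle\xi,\rho(x)v\rangle=(-1)^{|x|}B(\xi,\rho^s(x)sv).
\]
In Lemma~\ref{lem:key}, the tensor $t$ of $T$ yields $T$ under evaluation
and yields $T^s$ under $B$. So each of the two maps is an $\OO$-operator
if and only if $E(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
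Theorem~\ref{thm:C} gives \eqref{it:1}$\iff$\eqref{it:2}.
Theorem~\ref{thm:B}, applied to $T$ and to $T^s$, gives
\eqref{it:1}$\iff$\eqref{it:3} and \eqref{it:2}$\iff$\eqref{it:4}.
Theorem~\ref{thm:A}, applied to the pan-supersymmetric elements $r_T$ and
$r_{T^s}$ over $\HH$ and $\HH'$, gives \eqref{it:3}$\iff$\eqref{it:5} and
\eqref{it:4}$\iff$\eqref{it:6}.
\end{proof}

\subsection{Tree families, self-reversing representations and pre-Lie
superalgebras}

We recover the three sources of parity pairs found in
\cite[Sections~3.2, 3.3 and~4]{BGZ}. Recall that a pre-Lie superalgebra
$\A$ is a superalgebra whose left multiplications satisfy
$[L(x),L(y)]=L([x,y])$, where $[x,y]=xy-(-1)^{|x||y|}yx$. This bracket
makes $\A$ a Lie superalgebra $\G(\A)$ with the representation $(\A,L)$.

\begin{coro}\label{cor:app}
Each of the following pairs consists of an even and an odd
pan-supersymmetric super $r$-matrix, in some order.
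\begin{enumerate}
\item[(a)] The elements $r_{T_r}$ over $\G\ltimes(\G^*)^*$ and $r_{T_r^s}$
over $\G\ltimes(s\G^*)^*$, for any pan-supersymmetric super $r$-matrix $r$
in $\G$. Iteration gives an infinite binary tree of super $r$-matrices.
\item[(b)] The elements $r_T$ and $r_{T^s\phi}$, both over
$\G\ltimes V^*$, for any $\OO$-operator $T:V\to\G$ and any even
isomorphism of representations $\phi:V\to sV$.
\item[(c)] The elements $r_{\id}$ over $\G(\A)\ltimes\A^*$ and $r_{\id^s}$
over $\G(\A)\ltimes(s\A)^*$, for any pre-Lie superalgebra $\A$.
\end{enumerate}
\end{coro}

\begin{proof}
In (a), $T_r$ is an $\OO$-operator by Theorem~\ref{thm:A}. In (c),
Eq.~\eqref{eq:O} for $\id:\A\to\G(\A)$ is the definition of the bracket.
Theorem~\ref{thm:main} then applies in both cases. In (b), $T^s$ is an
$\OO$-operator by Theorem~\ref{thm:C}, and composing with $\phi$ preserves
Eq.~\eqref{eq:O}. Apply Theorem~\ref{thm:B} to $T$ and to $T^s\phi$.
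\end{proof}

We close by checking the tensor equation directly for the odd operator of
\cite[Example~4.7]{BGZ}.

\begin{exam}
Let $\G$ have a basis $e$ (even), $f$ (odd), with $e$ central and
$[f,f]=-2e$. Let $V$ have a basis $v$ (even), $w$ (odd), with
$\rho(e)=\id$, $\rho(f)v=w$ and $\rho(f)w=-v$. The odd map given by $Tv=f$
and $Tw=e$ has the tensor $t=f\otimes v^*+e\otimes w^*$. Since
$[\xi,x]=\xi\circ\rho(x)$, Eq.~\eqref{eq:legs} gives
\begin{align*}
[t_{12},t_{13}]&=-2e\otimes v^*\otimes v^*,\\
[t_{12},t_{23}]&=e\otimes v^*\otimes v^*+e\otimes w^*\otimes w^*
 +f\otimes(v^*\otimes w^*-w^*\otimes v^*).
\end{align*}
The map $\id\otimes\sigma$ fixes the first summand of the second line and
negates the other two. Hence $E(t)=0$. This one equality shows that the
odd element
\[
r_T=f\otimes v^*+v^*\otimes f+e\otimes w^*+w^*\otimes e
\]
and the even element
\[
r_{T^s}=f\otimes(sv)^*+(sv)^*\otimes f+e\otimes(sw)^*-(sw)^*\otimes e
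\]
are super $r$-matrices in $\G\ltimes V^*$ and $\G\ltimes(sV)^*$
respectively.
\end{exam}

\end{document}
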